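\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\fM}{\mathfrak M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Operator integrals and Fr\'echet differentiability]{Operator integrals and the exact condition for higher order Fr\'echet differentiability}
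\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the functions $f$ for which $X\mapsto f(B+X)-f(B)$ is $n$ times Fr\'echet differentiable along every operator ideal with property (F) in every von Neumann algebra. They are the functions whose first $n$ divided differences are multilinear Schur multipliers on which translation is norm continuous. Directional differentiability in the uniform norm on $\ell^2$ already implies this condition. For bounded $B$ the corresponding local condition is exact for all invariant operator ideals in all unital $C^*$-algebras. An explicit family of functions shows that the Besov condition is far from necessary, and that operator differentiability of $f^{(n-1)}$ is not sufficient when $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Multiple operator integrals have served to differentiate operator functions since the work of Daletskii and Krein \cite{DK}. Azamov, Carey, Dodds and Sukochev \cite[Theorem 5.7]{ACDS} carried this theory over to von Neumann algebras. They proved that if $B=B^*$ is affiliated with $\cN$, if $\cE\subset\cN$ is an invariant operator ideal with property (F), and if $f$ belongs to the Wiener class $W_{n+1}(\R)$, then $X\mapsto f(B+X)-f(B)$ is $n$ times Fr\'echet differentiable on $\cE_{sa}$. The question of weakening the hypothesis on $f$ appears as Problem 5.3.22 in \cite{ST}.

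Peller \cite{Pel} obtained directional derivatives of order $n$ in the uniform norm for $f$ in the Besov class $B^1_{\infty,1}\cap B^n_{\infty,1}$. Nikitopoulos \cite{N1} obtained Fr\'echet derivatives along a wide class of ideals under Peller's hypothesis, and more generally under a hypothesis on the projective tensor norms of the divided differences. For bounded $B$ he treated $C^*$-algebras in \cite{N2}, and recently all their symmetrically normed ideals in \cite{N3}, where $f$ lies in the Varopoulos class $VC^n(\R)$. All these conditions are sufficient ones. Exact conditions are known for the Schatten ideals with $1<p<\infty$ \cite{LMS}. They are also known for $n=1$ and the uniform norm, a case studied in \cite{ABF,Ped,KS} and \cite[\S1.2]{AP}; in that case our results are essentially contained in those papers.

The aim of this paper is to find the necessary and sufficient condition, for every $n$. Let $\cD_n$ be the class of those $f\in C^n(\R)$ for which $f^{[1]},\dots,f^{[n]}$ are multilinear Schur multipliers, and the divided differences of $f(\cdot+h)-f$ tend to zero in the multiplier norm as $h\to0$. We prove in Theorem~\ref{T:main} that \emph{the conclusion of \cite[Theorem 5.7]{ACDS} holds if and only if $f\in\cD_n$}. It holds as soon as the curves $t\mapsto f(B+tV)-f(B)$ in $\cB(\ell^2)$ have Taylor expansions of order $n$. Property (F) can be relaxed to a condition that we call fullness, which is also necessary when $\cN=\cB(\cH)$ (Proposition~\ref{P:full}). For bounded $B$ no condition on the ideal is needed (Theorem~\ref{T:local}).

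The difficulty in such a result is the following. Differentiability in the uniform norm controls the multiplier norm of $f^{[n]}$, which is a Haagerup tensor norm \cite{JTT,Co}. The existing estimates in general ideals use the larger projective norm. For $n=1$ the two are equivalent by Grothendieck's theorem, but that theorem has no general multilinear analogue. In Section~\ref{S:MOI} we avoid the projective norm by combining the symmetry of $f^{[n]}$ with the noncommutative Grothendieck inequality of Pisier and Haagerup \cite{Pi,Ha}. The necessity proof in Section~\ref{S:diff} starts from a direct sum argument familiar from the first order theory.

Section~\ref{S:ex} contains explicit results. It suffices that $f^{(n)}$ satisfy Dini's test uniformly. We also construct functions $f_\alpha$, none of them in $B^n_{\infty,1}$, such that $f_\alpha\in\cD_n$ exactly when $\alpha>n$, whereas $f_\alpha^{(n-1)}\in\cD_1$ for all $\alpha>1$. Thus the higher order problem does not reduce to the first order one.

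Our general criterion is stated in terms of multiplier norms; we do not give a description of $\cD_n$ by moduli of smoothness. Nor do we decide whether, for $n\ge2$, the classes defined by projective norms in \cite{N1,N2,N3} are strictly smaller than ours.

\section{Notations and Preliminaries}

Hilbert spaces are complex and need not be separable. An \emph{invariant operator ideal} of a unital $C^*$-algebra $\cA$ is a $*$-ideal $\cE$, complete in a norm such that
$$
\norm S\le\norm S_\cE=\norm{S^*}_\cE,\qquad \norm{aSb}_\cE\le\norm a\norm S_\cE\norm b\qquad(S\in\cE,\ a,b\in\cA).
$$
Such an ideal of a von Neumann algebra $\cN$ has \emph{property} (F) if its unit ball is closed in $\cN$ in the strong$^*$ operator topology \cite{ACDS}. For $S\in\cN$, let $\Omega(S)$ be the weakly closed convex hull of $\{aSb: a,b\in\cN,\ \norm a,\norm b\le1\}$. This set is absolutely convex and weakly compact.

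\begin{defn}
An invariant operator ideal $\cE\subset\cN$ is \emph{full} if $\Omega(S)\subset\cE$ for every $S\in\cE$.
\end{defn}

\begin{lemma}\label{L:full}
An ideal with property {\rm(F)} is full. If $\cE$ is full, then there is a constant $c_\cE$ such that $\norm X_\cE\le c_\cE\norm S_\cE$ for all $S\in\cE$ and $X\in\Omega(S)$.
\end{lemma}
\begin{proof}
The first claim holds because a strong$^*$ closed convex set is weakly closed. Let $\cE$ be full and $S\in\cE$. The span of $\Omega(S)$, with $\Omega(S)$ as unit ball, is a Banach space. By the closed graph theorem, $c(S):=\sup\{\norm X_\cE:X\in\Omega(S)\}$ is finite. Suppose that $\norm{S_j}_\cE=1$ and $c(S_j)\ge4^j$ for $j\ge1$, and put $S=\sum2^{-j}|S_j|\in\cE$. Since $|S_j|\le2^jS$, we have $|S_j|=2^ja_jSa_j^*$ for some contraction $a_j\in\cN$. Hence $\Omega(S_j)\subset2^j\Omega(S)$ and $4^j\le2^jc(S)$ for all $j$, which is impossible.
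\end{proof}

The compact operators, and the ideals associated with fully symmetric spaces in a semifinite algebra, are also full, since every element of $\Omega(S)$ is submajorized by $S$.

Let $J\subset\R$ and $\phi\colon J^{k+1}\to\C$. Let $B_j$, $0\le j\le k$, be self-adjoint operators on Hilbert spaces $\cH_j$ with \emph{finite} spectra contained in $J$, and let $V_j\colon\cH_j\to\cH_{j-1}$ be bounded. Put
\begin{equation}\label{F:finite}
T_\phi^{B_0,\dots,B_k}(V_1,\dots,V_k)=\sum_{\lambda_0,\dots,\lambda_k}\phi(\lambda_0,\dots,\lambda_k)E^{B_0}_{\lambda_0}V_1E^{B_1}_{\lambda_1}\cdots V_kE^{B_k}_{\lambda_k},
\end{equation}
where $E^B_\lambda$ denotes an eigenprojection. When all $B_j$ equal $B$ we write $T^B_\phi$. The \emph{multiplier norm} $\norm\phi_{\fM(J)}$ is the supremum of the norms of \eqref{F:finite} over all such $B_j$ and all contractions $V_j$. The \emph{projective norm} $\norm\phi_{\pi(J)}$ is the supremum, over finite $\Lambda\subset J$, of the norm of $\phi$ in $\ell^\infty(\Lambda)\hat\otimes\cdots\hat\otimes\ell^\infty(\Lambda)$. We omit $J$ when $J=\R$. Directly from the definitions,
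$$
\sup|\phi|\le\norm\phi_\fM\le\norm\phi_\pi,\quad \norm{\phi\psi}_\fM\le\norm\phi_\fM\norm\psi_\pi,\quad\norm{\phi\psi}_\pi\le\norm\phi_\pi\norm\psi_\pi,
$$
and likewise on $J$. The multiplier norm does not increase when dummy variables are appended or when two adjacent variables are identified.

\begin{lemma}\label{L:corner}
We have $\norm\phi_{\fM(J)}\le2^k\sup\norm{T^B_\phi(V,\dots,V)}$, where the supremum is over Hermitian matrices $B,V$ of all sizes such that $\norm V\le1$ and $B$ has spectrum in $J$.
\end{lemma}
\begin{proof}
Given $B_j$ and contractions $V_j$, let $\mathbf B=\bigoplus B_j$. Let $W$ be the operator matrix with entries $V_j$ in the positions $(j-1,j)$ and zeros elsewhere, and let $\mathbf V=W+W^*$. Then $\norm{\mathbf V}\le2$, and \eqref{F:finite} is the $(0,k)$ entry of $T^{\mathbf B}_\phi(\mathbf V,\dots,\mathbf V)$. It remains to compress $\mathbf V$ by finite rank projections which commute with $\mathbf B$ and tend strongly to $1$.
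\end{proof}

For $f\in C^k(\R)$ the divided difference $f^{[k]}$ is a continuous symmetric function on $\R^{k+1}$. We put
$$
\norm f_{n,J}=\sum_{k=1}^n\norm{f^{[k]}}_{\fM(J)},\qquad\norm f_n=\norm f_{n,\R}.
$$

\begin{defn}
The class $\cD_n$ consists of all $f\in C^n(\R)$ such that
$$
\norm f_n<\infty\quad\text{and}\quad\lim_{h\to0}\norm{f(\cdot+h)-f}_n=0.
$$
The class $\cD_n^\loc$ consists of all $f\in C^n(\R)$ which satisfy these two conditions with $\norm\cdot_{n,J}$ in place of $\norm\cdot_n$, for every bounded interval $J$.
\end{defn}

Both classes are linear spaces, and $\cD_n$ is closed in $C^n(\R)$ with respect to $\norm\cdot_n$. Fix $0\le\rho\in C_c^\infty(-1,1)$ with integral $1$, and let $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$. Since $\norm\cdot_n$ is translation invariant, averaging gives
\begin{equation}\label{F:mollify}
\norm{f*\rho_\eps}_n\le\norm f_n,\qquad\norm{f*\rho_\eps-f}_{n,J}\le\sup_{|h|\le\eps}\norm{f(\cdot+h)-f}_{n,J}.
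\end{equation}

Let $\cW$ be the space of functions $g(x)=\int e^{isx}\hat g(s)\,ds$ such that $s^k\hat g(s)$ is integrable for every $k\ge0$. It contains $C_c^\infty(\R)$. Let $\Sigma_k=\{t_j\ge0,\ t_0+\dots+t_k=1\}$, with the measure $dt=dt_1\cdots dt_k$. For $g\in\cW$ the Hermite--Genocchi formula reads
\begin{equation}\label{F:HG}
g^{[k]}(\lambda_0,\dots,\lambda_k)=\int_\R\int_{\Sigma_k}(is)^ke^{is(t_0\lambda_0+\dots+t_k\lambda_k)}\,dt\,\hat g(s)\,ds.
\end{equation}
Thus $\norm{g^{[k]}}_\pi\le\int|s^k\hat g(s)|\,ds$, and $\cW\subset\cD_n$ for all $n$.

Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $R\ge1$ put $\chi_R=\chi(\cdot/R)$ and $Q_Rf=(f-f(0))\chi_R$.

\begin{lemma}\label{L:cut}
If $f\in C^n(\R)$ and $R\ge1$, then $\norm{Q_Rf}_n\le C_n\norm f_n$.
\end{lemma}
\begin{proof}
We may assume that $f(0)=0$. By the Leibniz rule,
$$
(f\chi_R)^{[k]}=\sum_{j=0}^kf^{[j]}(\lambda_0,\dots,\lambda_j)\,\chi_R^{[k-j]}(\lambda_j,\dots,\lambda_k).
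$$
Since $\norm{\chi_R^{[l]}}_\pi\le C_lR^{-l}$, the terms with $j\ge1$ satisfy the required bound. The term with $j=0$ equals
$$
f^{[1]}(\lambda_0,0)\Bigl((x\chi_R)^{[k]}(\lambda_0,\dots,\lambda_k)-\chi_R^{[k-1]}(\lambda_1,\dots,\lambda_k)\Bigr).
$$
The first factor is a function of one variable bounded by $\norm f_1$, and the second has projective norm at most $C_kR^{1-k}$.
\end{proof}

The next lemma uses Dyn'kin's method of almost analytic extension \cite{Dy}. The estimate of resolvents in its proof is a multilinear version of the one behind the Arazy--Barton--Friedman condition \cite{ABF}. For a continuous function $h$ let
$$
d(h)=\sup_{x\in\R}\int_\R\frac{|h(s)-h(x)|}{|s-x|(1+|s-x|)}\,ds.
$$

\begin{lemma}\label{L:dyn}
If $k\ge1$ and $g\in C_c^k(\R)$, then
$$
\norm{g^{[k]}}_\fM\le C_k\bigl(d(g^{(k)})+\norm g_\infty\bigr).
$$
If $k\ge2$, then $\norm g_\infty$ may be replaced by $\norm{g'}_\infty$.
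\end{lemma}
\begin{proof}
Choose $\theta\in C_c^\infty(-1,1)$ with $\int s^j\theta(s)\,ds=i^j$ for $0\le j\le k$. For $z=u+iv$ put $G(z)=\int g(u+sv)\theta(s)\,ds$. Then $G\in C^1(\C)$, $G=g$ on $\R$, and
$$
\bar\partial G(z)=\frac12\int g'(u+sv)(1+is)\theta(s)\,ds.
$$
The function $(1+is)\theta(s)$ annihilates polynomials of degree less than $k$. Taylor's formula and integration by parts therefore give, for any constant $c$,
\begin{gather}
|\bar\partial G(z)|\le C|v|^{k-2}\int_{|s-u|\le|v|}|g^{(k)}(s)-c|\,ds,\label{F:near}\\
|\bar\partial G(z)|\le C\min\bigl(\norm{g'}_\infty,\norm g_\infty/|v|\bigr).\label{F:far}
\end{gather}
As $g$ has compact support, $G=O(|z|^{-1})$ and $\bar\partial G=O(|z|^{-2})$ at infinity. By the Cauchy--Pompeiu formula, for distinct $\lambda_j$,
$$
g^{[k]}(\lambda_0,\dots,\lambda_k)=-\frac1\pi\int_\C\bar\partial G(z)\prod_{j=0}^k(z-\lambda_j)^{-1}\,du\,dv.
$$
By continuity of $g^{[k]}$, it suffices to estimate \eqref{F:finite} when the $B_j$ have pairwise disjoint spectra. With $R_j=(z-B_j)^{-1}$ and contractions $V_j$,
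$$
|\scal{R_0V_1\cdots V_kR_k\xi}\eta|\le\tfrac12|v|^{1-k}\bigl(\norm{R_k\xi}^2+\norm{R_0^*\eta}^2\bigr).
$$
For unit vectors, each of the two squares is an average of the functions $|z-x|^{-2}$, $x\in\R$. Hence
$$
\norm{g^{[k]}}_\fM\le\frac1\pi\sup_{x\in\R}\int_\C|\bar\partial G(z)|\,|v|^{1-k}|z-x|^{-2}\,du\,dv.
$$
By \eqref{F:far}, the region $|v|\ge1$ contributes at most $C\norm g_\infty$, and at most $C\norm{g'}_\infty$ if $k\ge2$. For $|v|<1$ we use \eqref{F:near} with $c=g^{(k)}(x)$. Since $(s-x)^2+v^2\le3|z-x|^2$ when $|s-u|\le|v|$, this region contributes at most
$$
C\int_\R|g^{(k)}(s)-g^{(k)}(x)|\int_0^1\frac{dv}{(s-x)^2+v^2}\,ds\le Cd(g^{(k)}).\qedhere
$$
\end{proof}

\begin{cor}\label{C:smooth}
If $f\in C^n(\R)$ and $\norm f_n<\infty$, then $\norm{f*\rho_\eps}_{n+1}<\infty$.
\end{cor}
\begin{proof}
Since $f'$ is bounded, each derivative of positive order of $Q_R(f*\rho_\eps)$ is bounded uniformly in $R\ge1$. Also $d(h)\le C(\norm h_\infty+\norm{h'}_\infty)$. Apply Lemma~\ref{L:dyn} with $k=n+1$, let $R\to\infty$, and use \eqref{F:mollify} for the lower orders.
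\end{proof}

\section{Multiple operator integrals}\label{S:MOI}

We use the noncommutative Grothendieck inequality in the form proved by Haagerup \cite{Ha}: if $u$ is a bounded bilinear form on $\cA\times\cA$, where $\cA$ is a $C^*$-algebra, then there are states $\varphi_1,\varphi_2,\psi_1,\psi_2$ such that
\begin{equation}\label{F:GT}
|u(a,b)|\le\norm u\bigl(\varphi_1(a^*a)+\varphi_2(aa^*)\bigr)^{1/2}\bigl(\psi_1(b^*b)+\psi_2(bb^*)\bigr)^{1/2}.
\end{equation}
The following lemma is the main step of the paper.

\begin{lemma}\label{L:key}
Let $u$ be a bounded bilinear form on a unital $C^*$-algebra $\cA$. Let $B_0,\dots,B_k\in\cA_{sa}$ have finite spectra in $J$, let $V_2,\dots,V_k\in\cA$ be contractions, and let $\phi$ be a symmetric function on $J^{k+1}$. For $\lambda$ in the spectrum $\Lambda$ of $B_0$ put
$$
Y_\lambda=T^{B_1,\dots,B_k}_{\phi(\lambda,\cdot)}(V_2,\dots,V_k),
$$
which means $\phi(\lambda,B_1)$ if $k=1$. Then
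$$
\Bigl|\sum_{\lambda\in\Lambda}u(E^{B_0}_\lambda,Y_\lambda)\Bigr|\le2\sqrt2\,\norm u\,\norm\phi_{\fM(J)}.
$$
\end{lemma}
\begin{proof}
Assume that $\norm u=1$ and write $E_\lambda=E_\lambda^{B_0}$. With the states from \eqref{F:GT}, put $w_\lambda=(\varphi_1(E_\lambda)+\varphi_2(E_\lambda))^{1/2}$. The vector $w\in\ell^2(\Lambda)$ has norm $\sqrt2$. Taking $a=\sum a_\lambda E_\lambda$ in \eqref{F:GT}, we find that $u(E_\lambda,b)=w_\lambda\ell_\lambda(b)$, where the $\ell_\lambda$ are linear and
$$
\sum_\lambda|\ell_\lambda(b)|^2\le\norm{\pi_1(b)\zeta_1}^2+\norm{\pi_2(b)^*\zeta_2}^2.
$$
Here $(\pi_j,\mathcal K_j,\zeta_j)$ is the GNS triple of $\psi_j$. Thus $b\mapsto(\ell_\lambda(b))_\lambda$ is the composition of the linear map
$$
b\mapsto\bigl(\pi_1(b)\zeta_1,\overline{\pi_2(b)^*\zeta_2}\bigr)\in\mathcal K_1\oplus\overline{\mathcal K_2}
$$
with a contraction into $\ell^2(\Lambda)$. Take the first component of this contraction and the transpose of the second. We obtain contractions $X\colon\mathcal K_1\to\ell^2(\Lambda)$ and $Z\colon\ell^2(\Lambda)\to\mathcal K_2$ such that
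$$
\ell_\lambda(b)=\scal{X\pi_1(b)\zeta_1}{e_\lambda}+\scal{\pi_2(b)Ze_\lambda}{\zeta_2},
$$
where $(e_\lambda)$ is the standard basis. Let $De_\lambda=\lambda e_\lambda$. Then
$$
\sum_\lambda u(E_\lambda,Y_\lambda)=\scal{T_1\zeta_1}w+\scal{T_2w}{\zeta_2},
$$
where
\begin{align*}
T_1&=\sum_\lambda E^D_\lambda X\pi_1(Y_\lambda)=T_\phi^{D,\pi_1(B_1),\dots,\pi_1(B_k)}\bigl(X,\pi_1(V_2),\dots,\pi_1(V_k)\bigr),\\
T_2&=\sum_\lambda\pi_2(Y_\lambda)ZE^D_\lambda=T_\phi^{\pi_2(B_1),\dots,\pi_2(B_k),D}\bigl(\pi_2(V_2),\dots,\pi_2(V_k),Z\bigr).
\end{align*}
The last equality uses the symmetry of $\phi$. Both operators have norm at most $\norm\phi_{\fM(J)}$.
\end{proof}

For $g\in\cW$, arbitrary self-adjoint $B_j$ and bounded $V_j$, we follow \cite{ACDS} and define, as a weak integral,
\begin{multline}\label{F:MOI}
T^{B_0,\dots,B_k}_{g^{[k]}}(V_1,\dots,V_k)\\=\int_\R\int_{\Sigma_k}(is)^ke^{ist_0B_0}V_1e^{ist_1B_1}\cdots V_ke^{ist_kB_k}\,dt\,\hat g(s)\,ds.
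\end{multline}
For $k=0$ this is $g(B_0)$. By \eqref{F:HG}, it agrees with \eqref{F:finite} when the spectra are finite. If $A=B+H$ with $H$ bounded and self-adjoint, then Duhamel's formula states that
$$
e^{istA}-e^{istB}=is\int_0^te^{isrA}He^{is(t-r)B}\,dr.
$$
Inserting it into \eqref{F:MOI} gives, for $0\le j\le k$,
\begin{multline}\label{F:pert}
\Bigl(T_{g^{[k]}}^{B_0,\dots,B_{j-1},A,B_{j+1},\dots,B_k}-T_{g^{[k]}}^{B_0,\dots,B_{j-1},B,B_{j+1},\dots,B_k}\Bigr)(V_1,\dots,V_k)\\
=T_{g^{[k+1]}}^{B_0,\dots,B_{j-1},A,B,B_{j+1},\dots,B_k}(V_1,\dots,V_j,H,V_{j+1},\dots,V_k).
\end{multline}

\begin{prop}\label{P:est}
Let $g\in\cW$ and $k\ge1$. Let $T$ be the operator \eqref{F:MOI}, where $V_2,\dots,V_k$ are contractions.

{\rm(i)} If the $B_j$ are affiliated with $\cN$ and all $V_j\in\cN$, then
$$
T\in2\sqrt2\,\norm{g^{[k]}}_\fM\,\Omega(V_1).
$$

{\rm(ii)} Let $\cE$ be any invariant operator ideal of a unital $C^*$-algebra $\cA$. If all $B_j,V_j\in\cA$, if the $B_j$ have spectra in $J$ and if $V_1\in\cE$, then $T\in\cE$ and
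$$
\norm T_\cE\le2\sqrt2\,\norm{g^{[k]}}_{\fM(J)}\norm{V_1}_\cE.
$$
\end{prop}
\begin{proof}
(i) Suppose first that the spectra are finite, so that $T=\sum E^{B_0}_\lambda V_1Y_\lambda$. For a weakly continuous functional $\omega$, the form $u(a,b)=\omega(aV_1b)$ on $\cN$ has norm $\sup_{\Omega(V_1)}|\omega|$. The claim follows from Lemma~\ref{L:key} and the Hahn--Banach theorem.

In general, choose real Borel functions $h_m$ with finitely many values such that $h_m(x)\to x$ for all $x$. Then $e^{ish_m(B_j)}\to e^{isB_j}$ strongly. By dominated convergence, the integrals \eqref{F:MOI} formed with $h_m(B_j)$ converge weakly to $T$, and $\Omega(V_1)$ is weakly closed.

(ii) Here the exponentials are norm continuous, so \eqref{F:MOI} is a Bochner integral in $\cE$. Let $\omega\in\cE^*$ have norm one. The form $u(a,b)=\omega(aV_1b)$ has norm at most $\norm{V_1}_\cE$ and extends with the same norm to $\cA^{**}\times\cA^{**}$. We have
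$$
\omega(T)=\int_\R\int_{\Sigma_k}(is)^ku\bigl(e^{ist_0B_0},e^{ist_1B_1}V_2\cdots V_ke^{ist_kB_k}\bigr)\,dt\,\hat g(s)\,ds.
$$
The right side is a norm continuous function of $B_0,\dots,B_k\in\cA^{**}_{sa}$. For operators with finite spectra it is the sum in Lemma~\ref{L:key}. Each $B_j$ is a norm limit of elements of $\cA^{**}_{sa}$ with finite spectra in $J$, and the estimate follows.
\end{proof}

Now let $f\in C^n(\R)$ with $\norm f_n<\infty$, and put $g_m=Q_m(f*\rho_{1/m})\in C_c^\infty(\R)$. By \eqref{F:mollify} and Lemma~\ref{L:cut}, $\norm{g_m}_n\le C_n\norm f_n$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For $1\le k\le n$ define
\begin{equation}\label{F:def}
T^{B_0,\dots,B_k}_{f^{[k]}}(V_1,\dots,V_k)=\lim_{m\to\mathcal U}T^{B_0,\dots,B_k}_{g_m^{[k]}}(V_1,\dots,V_k)
\end{equation}
in the weak operator topology. The limit exists by Proposition~\ref{P:est}(i), and it is linear in $f$ and in each $V_j$. For $f\in\cD_n$ it does not depend on $\mathcal U$; see Remark~\ref{R:def}.

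\begin{prop}\label{P:MOI}
Let $f\in C^n(\R)$ with $\norm f_n<\infty$, let $1\le k\le n$, and let $\cE\subset\cN$ be full. Let $B,B_0,\dots,B_k$ be self-adjoint operators affiliated with $\cN$.

{\rm(i)} If $V_1\in\cE$ and $V_2,\dots,V_k\in\cN$, then \eqref{F:def} belongs to $\cE$ and its norm in $\cE$ is at most $C_nc_\cE\norm f_n\norm{V_1}_\cE\norm{V_2}\cdots\norm{V_k}$.

{\rm(ii)} If $k<n$, then \eqref{F:pert} holds with $f$ in place of $g$. Also
$$
f(B+X)=f(B)+T^{B+X,B}_{f^{[1]}}(X),\qquad X\in\cN_{sa}.
$$

{\rm(iii)} If $f\in\cD_n$, then $(X_0,\dots,X_k)\mapsto T_{f^{[k]}}^{B+X_0,\dots,B+X_k}$ is uniformly continuous from $\cE_{sa}^{k+1}$ to the normed space of bounded $k$-linear maps on $\cE$.
\end{prop}
\begin{proof}
(i) This follows from Proposition~\ref{P:est}(i), the weak closedness of $\Omega(V_1)$ and Lemma~\ref{L:full}.

(ii) Pass to the limit in \eqref{F:pert}. For the second claim, note that $g_m\to f-f(0)$ pointwise and $|g_m(x)|\le\norm{f'}_\infty|x|$. Hence $g_m(B+X)-g_m(B)\to f(B+X)-f(B)$ strongly on $\dom B=\dom(B+X)$. This proves the equality on $\dom B$, which is a core for both $f(B)$ and $f(B+X)$.

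(iii) By Corollary~\ref{C:smooth}, parts (i) and (ii) apply to $f*\rho_\eps$ with $n+1$ in place of $n$. They show that the map in question is Lipschitz when $f$ is replaced by $f*\rho_\eps$. By (i) and \eqref{F:mollify}, these maps converge uniformly as $\eps\to0$ to the one for $f$.
\end{proof}

\section{Higher order Fr\'echet differentiability}\label{S:diff}

For continuous $f$, the statement that $f(B+X)-f(B)$ is bounded means that this operator is densely defined and bounded on the intersection of the two domains. We then identify it with its closure. We denote by $P_k$ the group of permutations of $\{1,\dots,k\}$.

\begin{thm}\label{T:main}
Let $n\ge1$ and let $f\colon\R\to\C$ be continuous. The following conditions are equivalent.

{\rm(i)} $f\in\cD_n$.

{\rm(ii)} For every von Neumann algebra $\cN$, every full ideal $\cE\subset\cN$ (in particular, every ideal with property {\rm(F)}) and every $B=B^*$ affiliated with $\cN$, the function $F(X)=f(B+X)-f(B)$ maps $\cE_{sa}$ into $\cE$ and is $n$ times continuously Fr\'echet differentiable in the norm of $\cE$.

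{\rm(iii)} For every self-adjoint $B$ on $\ell^2$ and every $V\in\cB(\ell^2)_{sa}$, the operator $f(B+tV)-f(B)$ is bounded for small $t$, and there are bounded operators $C_1,\dots,C_n$ such that
$$
\Bigl\lVert f(B+tV)-f(B)-\sum_{k=1}^nt^kC_k\Bigr\rVert=o(|t|^n),\qquad t\to0.
$$

If these conditions hold, then for $1\le k\le n$ the derivative $D^kF$ is bounded and uniformly continuous on $\cE_{sa}$, and
\begin{equation}\label{F:der}
D^kF(X)(V_1,\dots,V_k)=\sum_{\sigma\in P_k}T^{B+X}_{f^{[k]}}(V_{\sigma(1)},\dots,V_{\sigma(k)}).
\end{equation}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). By Proposition~\ref{P:MOI}, $F$ takes values in $\cE$. Let $L_0=F$, and for $1\le k\le n$ let $L_k(X)$ be the $k$-linear map on the right of \eqref{F:der}. These $L_k$ are bounded and uniformly continuous by Proposition~\ref{P:MOI}(i),(iii).

Let $0\le k<n$, $A=B+X$ and $H\in\cE_{sa}$. We replace $A$ by $A+H$ in one position at a time. Proposition~\ref{P:MOI}(ii) then shows that $(L_k(X+H)-L_k(X))(V_1,\dots,V_k)$ equals
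$$
\sum_{\sigma\in P_k}\sum_{j=0}^kT_{f^{[k+1]}}^{A+H,\dots,A+H,A,\dots,A}(V_{\sigma(1)},\dots,V_{\sigma(j)},H,V_{\sigma(j+1)},\dots,V_{\sigma(k)}),
$$
where $A+H$ occurs $j+1$ times in the $j$-th term. By Proposition~\ref{P:MOI}(iii), replacing every $A+H$ by $A$ changes this sum by $o(\norm H_\cE)\prod_j\norm{V_j}_\cE$ in the norm of $\cE$. The resulting sum is $L_{k+1}(X)(V_1,\dots,V_k,H)$. Thus $DL_k=L_{k+1}$, which proves (ii) and \eqref{F:der}.

(ii)$\Rightarrow$(iii). This is Taylor's formula for $\cE=\cN=\cB(\ell^2)$.

(iii)$\Rightarrow$(i). \emph{Step 1: uniformity.} Let $(B_j,V_j)$ be any sequence of pairs of Hermitian matrices with $\norm{V_j}\le1$. Apply (iii) to $B=\bigoplus B_j$ and $V=\bigoplus V_j$, and compress to the $j$-th summand. We see that every such pair has an expansion of order $n$, with uniquely determined coefficients $C_k(B_j,V_j)$ and remainder $r(B_j,V_j,t)$. Moreover, these are bounded in norm by the coefficients and the remainder for $(B,V)$, uniformly in $j$. Since the sequence was arbitrary, it follows that
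$$
M:=\sup_{k,B,V}\norm{C_k(B,V)}<\infty,\qquad
\eps(\delta):=\sup_{B,V}\sup_{0<|t|\le\delta}\frac{\norm{r(B,V,t)}}{|t|^n}\xrightarrow[\delta\to0]{}0,
$$
where $B,V$ range over all Hermitian matrices with $\norm V\le1$. Indeed, a sequence of pairs violating either statement would contradict the preceding bounds.

\emph{Step 2: the multiplier norms.} For $1\times1$ matrices, Step 1 gives $f(x+t)=f(x)+\sum_{k=1}^n c_k(x)t^k+o(|t|^n)$ uniformly in $x$, with bounded $c_k$. Hence the $k$-th difference quotients of $f$ converge uniformly to $k!\,c_k$. So $c_k$ is continuous and $f^{(k)}=k!\,c_k$ in the sense of distributions. Therefore $f\in C^n(\R)$.

For $f\in C^n(\R)$ and Hermitian matrices, the Daletskii--Krein formula (see \cite[Theorem 2.3.1]{Hi}) states that $t\mapsto f(B+tV)$ is of class $C^n$, with $k$-th derivative $k!\,T^B_{f^{[k]}}(V,\dots,V)$ at $0$. Thus $C_k(B,V)=T^B_{f^{[k]}}(V,\dots,V)$. By Lemma~\ref{L:corner}, $\norm{f^{[k]}}_\fM\le2^kM$.

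\emph{Step 3: translations.} For Hermitian matrices $B$ and $X$ put
$$
p_B(X)=f(B)+\sum_{k=1}^nT^B_{f^{[k]}}(X,\dots,X).
$$
By Steps 1 and 2, $\norm{f(B+X)-p_B(X)}\le\eps(\norm X)\norm X^n$. Let $\norm V\le1$, let $h\ne0$ be small, and consider
$$
\Delta=\sum_{j=0}^n(-1)^{n-j}\binom njf(B+h+jhV).
$$
The $j$-th value of $f$ is approximated both by $p_{B+h}(jhV)$ and by $p_B(h+jhV)$, with errors at most $C_n\eps((n+1)|h|)|h|^n$. Both approximations are polynomials in $j$ of degree at most $n$. Their coefficients of $j^n$ are $h^nT^{B+h}_{f^{[n]}}(V,\dots,V)$ and $h^nT^B_{f^{[n]}}(V,\dots,V)$, respectively. Computing $\Delta$ in these two ways gives
$$
\norm{T^{B+h}_{f^{[n]}}(V,\dots,V)-T^B_{f^{[n]}}(V,\dots,V)}\le C_n\eps((n+1)|h|).
$$
The operator on the left is $T^B_\phi(V,\dots,V)$ with $\phi=(f(\cdot+h)-f)^{[n]}$. By Lemma~\ref{L:corner}, $\norm\phi_\fM\to0$ as $h\to0$. Finally, condition (iii) for $n$ implies (iii) for each $k<n$, so the same holds for the lower divided differences.
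\end{proof}

\begin{rems}\label{R:def}
Let $f\in\cD_n$. The identity in the proof of Lemma~\ref{L:corner} holds for \eqref{F:MOI}, and so for \eqref{F:def}. By \eqref{F:der}, it expresses \eqref{F:def} as a corner of a Taylor coefficient of $t\mapsto f(\mathbf B+t\mathbf V)-f(\mathbf B)$. Hence \eqref{F:def} is independent of $\mathcal U$, $\rho$ and $\chi$, and is an ordinary weak limit. For the same reason it agrees with the integral of \cite{ACDS} when $f\in W_{n+1}(\R)$.
\end{rems}

For bounded $B$ the ideal may be arbitrary.

\begin{thm}\label{T:local}
Let $n\ge1$ and let $f\colon\R\to\C$ be continuous. The following conditions are equivalent.

{\rm(i)} $f\in\cD_n^\loc$.

{\rm(ii)} For every unital $C^*$-algebra $\cA$, every invariant operator ideal $\cE\subset\cA$ and every $B\in\cA_{sa}$, the function $X\mapsto f(B+X)-f(B)$ maps $\cE_{sa}$ into $\cE$ and is $n$ times continuously Fr\'echet differentiable.

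{\rm(iii)} Condition {\rm(iii)} of Theorem~\ref{T:main} holds for all bounded $B$.
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Let $R>\norm B+1$, $J=[-R,R]$ and $g_m=\chi_R\cdot(f*\rho_{1/m})$. By \eqref{F:mollify}, $\norm{g_m-f}_{n,J}\to0$, and $g_m\to f$ uniformly on $J$. By Proposition~\ref{P:est}(ii), for $1\le k\le n$ the $k$-linear maps $T_{g_m^{[k]}}^{B+X_0,\dots,B+X_k}$ on $\cE$ converge in norm, uniformly on the set where all $\norm{B+X_j}<R$. Each of them is Lipschitz in $(X_0,\dots,X_k)$ on this set, by \eqref{F:pert} and Proposition~\ref{P:est}(ii). The limits are therefore continuous, and they satisfy \eqref{F:pert} with $f$ in place of $g$ for $0\le k<n$. The proof of (i)$\Rightarrow$(ii) in Theorem~\ref{T:main} now applies on the open set $\norm{B+X}<R$. It also gives \eqref{F:der}, with the integrals defined by these limits.

(ii)$\Rightarrow$(iii) is Taylor's formula. For (iii)$\Rightarrow$(i), repeat Steps 1--3 with matrices $B$ whose spectra lie in a fixed bounded open interval $J'$. The direct sums in Step 1 are then bounded. We obtain the two required conditions on every compact interval $J\subset J'$.
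\end{proof}

By the implications (iii)$\Rightarrow$(i), the classes used for unbounded operators in \cite{ACDS,Pel,N1} are contained in $\cD_n$, and those used for bounded operators in \cite{N2,N3} are contained in $\cD_n^\loc$.

There are symmetrically normed ideals of $\cB(\ell^2)$ which are not closed under submajorization \cite{Ru}. The next result shows that Theorem~\ref{T:main} does not extend to them, even for $f=\sin$.

\begin{prop}\label{P:full}
Let $\cE$ be an invariant operator ideal of $\cB(\ell^2)$. Suppose that $t\mapsto\sin(B+tV)-\sin B$ is an $\cE$-valued function differentiable at $0$, for every self-adjoint $B$ and every $V\in\cE_{sa}$. Then $\cE$ is closed under submajorization and is full.
\end{prop}
\begin{proof}
We may assume that $\cE$ is proper, so that it consists of compact operators. Given an orthonormal basis $(e_j)$, let $Be_j=2\pi je_j$. By Duhamel's formula, the derivative has matrix entries $\sin^{[1]}(2\pi j,2\pi l)V_{jl}=\delta_{jl}V_{jl}$. Hence $\cE$ contains the diagonal of each of its elements. By a theorem of Kaftal and Weiss \cite[Theorem 4.5]{KW}, such an ideal is arithmetic mean closed. This means that it contains every $X$ whose singular numbers satisfy $\sum_{j\le m}s_j(X)\le\sum_{j\le m}s_j(S)$ for all $m$ and some $S\in\cE$. These inequalities hold for $X\in\Omega(S)$, because the Ky Fan norms are weakly lower semicontinuous.
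\end{proof}

\section{Explicit conditions and a critical family}\label{S:ex}

We begin with one sufficient and one necessary condition.

\begin{prop}\label{P:dini}
Let $f\in C^n(\R)$. Suppose that, for every bounded interval $J$,
$$
\lim_{\delta\to0}\ \sup_{x\in J}\int_{|s-x|<\delta}\frac{|f^{(n)}(s)-f^{(n)}(x)|}{|s-x|}\,ds=0.
$$
Then $f\in\cD_n^\loc$. If, in addition, $f$ has compact support, then $f\in\cD_n$.
\end{prop}
\begin{proof}
Multiplication by $\chi_R$ preserves the hypothesis, so we may assume that $f$ has compact support. Then each $f^{(k)}$, $k\le n$, satisfies the displayed condition with $J=\R$. Let $\omega_k(\delta)$ be the corresponding supremum and let $g=f(\cdot+h)-f$. We have $d(f^{(k)})<\infty$ and
$$
d(g^{(k)})\le2\omega_k(\delta)+C_\delta\norm{g^{(k)}}_\infty.
$$
Let $h\to0$, then $\delta\to0$, and apply Lemma~\ref{L:dyn}.
\end{proof}

\begin{prop}\label{P:nec}
If $f\in\cD_n$, then $f^{(n-1)}\in\cD_1$.
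\end{prop}
\begin{proof}
Changing the arguments of $f^{[n-1]}(x,\dots,x)=f^{(n-1)}(x)/(n-1)!$ to $y$ one at a time gives
\begin{equation}\label{F:diag}
(f^{(n-1)})^{[1]}(x,y)=(n-1)!\sum_{j=1}^nf^{[n]}(\underbrace{x,\dots,x}_j,y,\dots,y).
\end{equation}
Hence $\norm{f^{(n-1)}}_1\le n!\,\norm f_n$. Apply this to $f$ and to $f(\cdot+h)-f$.
\end{proof}

To show that the converse fails, we use the logarithmic growth of triangular truncation (see \cite{KP}) and an iterated version of it. We write $\one[\,\cdot\,]$ for the indicator of a condition. Let $a(x)$ take values in a set of $N\ge2$ consecutive integers, and let $b(y)$ take values in $\Z\cup\{\infty\}$. Then
\begin{equation}\label{F:tri}
\norm{\one[a(x)=b(y)]}_\pi\le1,\qquad\norm{\one[a(x)\le b(y)]}_\pi\le C\log N.
\end{equation}
Indeed, after truncating $b$, these functions have the form
$$
\frac1{2\pi}\int_0^{2\pi}D(\theta)e^{i\theta(b(y)-a(x))}\,d\theta,
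$$
with $D=1$ and $D(\theta)=\sum_{l=0}^Ne^{-il\theta}$, respectively.

\begin{lemma}\label{L:lower}
For all large $N$, the function $\phi=\prod_{j=1}^n\one[x_0\le x_j]$ on $\{0,\dots,N-1\}^{n+1}$ has multiplier norm at least $c_n\log^nN$, where $c_n>0$.
\end{lemma}
\begin{proof}
Let $K\ge3$ be the largest integer with $4K^{2n}\le N$, and let $B=\operatorname{diag}(0,\dots,N-1)$. Let $V_j(x,y)=1/(y-x)$ if $K^{2j-1}<|y-x|\le K^{2j}$, and $V_j(x,y)=0$ otherwise. The partial sums of $\sum\sin(l\theta)/l$ are uniformly bounded, so the norms of the Toeplitz matrices $V_j$ are bounded by an absolute constant. For $\xi=(1,\dots,1)$,
$$
\scal{T^B_\phi(V_1,\dots,V_n)\xi}\xi=\sum_{x_0,\dots,x_n}\prod_{j=1}^n\one[x_0\le x_j]\,V_j(x_{j-1},x_j).
$$
In a nonzero term, $|x_{j-1}-x_0|\le2K^{2j-2}<|x_j-x_{j-1}|$, so $x_0\le x_j$ forces $x_{j-1}<x_j$. Hence all nonzero terms are positive. If $x_0<N/2$, then every choice of steps $x_j-x_{j-1}\in(K^{2j-1},K^{2j}]$ keeps $x_n<N$. The sum is therefore at least $\frac N2\log^n(K/2)$, while $\norm\xi^2=N$.
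\end{proof}

Let $q\ge4$ and $r(x)=(1-ix)^{-1}$. Then $r\in\cW$ and $r^{[k]}=i^k\prod_jr(\lambda_j)$. Let $\nu(\lambda)$ be the largest integer $m$ with $q^m|\lambda|\le1$, and let $\nu(0)=\infty$. Put $\Gamma=\{q^{-m-1/2}:m\in\Z\}$.

\begin{lemma}\label{L:upper}
Let $I$ be a set of $N\ge2$ consecutive integers, let $|c_m|\le1$ for $m\in I$, and let $k,l_0,\dots,l_k\in\{1,\dots,n\}$. Put $G(\nu)=\sum_{m\in I,\,m\le\nu}c_m$ and
$$
\Psi(\lambda)=\sum_{m\in I}c_m\prod_{j=0}^kr(q^m\lambda_j)^{l_j},\qquad\Psi_0(\lambda)=G\bigl(\min_j\nu(\lambda_j)\bigr).
$$
Then, with $C$ depending only on $n$,
\begin{gather*}
\norm{\Psi_0}_\pi\le C\sup|G|\log^kN,\qquad\norm{\Psi-\Psi_0}_\pi\le C\log^kN,\\
\norm{\Psi-\Psi_0}_{\pi(\Gamma)}\le Cq^{-1/2}\log^kN.
\end{gather*}
\end{lemma}
\begin{proof}
Let $\nu_j$ be $\nu(\lambda_j)$ truncated to $[\min I-1,\max I]$. Distinguishing the first index at which the minimum is attained, we get
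$$
\Psi_0=\sum_jG(\nu_j)\prod_{j'<j}\one[\nu_j+1\le\nu_{j'}]\prod_{j'>j}\one[\nu_j\le\nu_{j'}].
$$
The first estimate now follows from \eqref{F:tri}.

Write $r(q^m\lambda)^{l_j}=p_m(\lambda)+e_{m,j}(\lambda)$, where $p_m(\lambda)=\one[m\le\nu(\lambda)]$. Then $e_{m,j}(0)=0$ and $|e_{m,j}(\lambda)|\le n\min(q^m|\lambda|,(q^m|\lambda|)^{-1})$. Hence $|e_{\nu(\lambda)+d,j}(\lambda)|\le\eps_d$ for $\lambda\ne0$ and $d\in\Z$, with numbers $\eps_d$ such that $\sum\eps_d\le C$. On $\Gamma$ we may take $\eps_d=nq^{-|d-1/2|}$, so that $\sum\eps_d\le Cq^{-1/2}$. Since $\Psi_0=\sum_mc_m\prod_jp_m(\lambda_j)$, we have
$$
\Psi-\Psi_0=\sum_{j=0}^k\sum_{m\in I}c_me_{m,j}(\lambda_j)\prod_{j'<j}p_m(\lambda_{j'})\prod_{j'>j}\bigl(p_m(\lambda_{j'})+e_{m,j'}(\lambda_{j'})\bigr).
$$
Substitute $m=m(\lambda_j)=\nu(\lambda_j)+d$. Fix $j$ and $d$, and restrict $\lambda_j$ to the set where $m\in I$. Then $c_me_{m,j}(\lambda_j)$ is a function of $\lambda_j$ alone, bounded by $\eps_d$. Each of the other $k$ factors is a function of two variables, and has projective norm at most $C\log N$. For $p_{m(x)}(y)$ this is \eqref{F:tri}. For the other summand it follows from \eqref{F:tri} and
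$$
e_{m(x),j'}(y)=\sum_{d'\in\Z}\one[m(x)=\nu(y)+d']\,e_{\nu(y)+d',j'}(y).
$$
Summation over $j$ and $d$ gives the remaining estimates.
\end{proof}

For $\alpha>0$ we now define
$$
f_\alpha(x)=\sum_{m=4}^\infty b_m\frac{q^{-mn}}{1-iq^mx},\qquad b_{2l}=-b_{2l+1}=(\log l)^{-\alpha}\quad(l\ge2).
$$

\begin{thm}\label{T:ex}
Let $n\ge1$, and let $q$ be sufficiently large in terms of $n$. Then $f_\alpha\in C^n(\R)$, and the following statements hold.

{\rm(i)} If $\alpha>n$, then $f_\alpha\in\cD_n$. If $\alpha\le n$, then $f_\alpha\notin\cD_n^\loc$.

{\rm(ii)} If $\alpha>1$, then $f_\alpha^{(n-1)}\in\cD_1$.

{\rm(iii)} For every $\alpha>0$, no function in the Besov class $B^n_{\infty,1}(\R)$ coincides with $f_\alpha$ near $0$.
\end{thm}
\begin{proof}
The derivatives of order less than $n$ converge uniformly. In the series for the $n$-th derivative, the terms $m=2l$ and $m=2l+1$ together are bounded by $C_qb_{2l}\min(q^{2l}|x|,(q^{2l}|x|)^{-1})$. Since $b_{2l}\to0$, this series also converges uniformly when summed in pairs. Thus $f_\alpha\in C^n(\R)$, $f_\alpha^{(n)}(0)=0$, and
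\begin{equation}\label{F:series}
f_\alpha^{[n]}(\lambda_0,\dots,\lambda_n)=i^n\sum_mb_m\prod_{j=0}^nr(q^m\lambda_j).
\end{equation}

\emph{Upper estimates.} For $j\ge0$, let $h_j\in\cW$ be the part of $f_\alpha$ formed by the pairs with $2^{2^j}\le l<2^{2^{j+1}}$. In this block the coefficients and their partial sums are $O(2^{-j\alpha})$, and the logarithm of the number of terms is $O(2^j)$. Lemma~\ref{L:upper} with $k=n$ gives $\norm{h_j^{[n]}}_\fM=O(2^{j(n-\alpha)})$. For $k<n$ we have $\sum_j\norm{h_j^{[k]}}_\fM\le\sum_m|b_m|q^{-m}<\infty$. So $f_\alpha\in\cD_n$ when $\alpha>n$. Likewise, \eqref{F:diag} and Lemma~\ref{L:upper} with $k=1$ give $\norm{h_j^{(n-1)}}_1=O(2^{j(1-\alpha)})$, which proves (ii).

\emph{Lower estimate.} Let $I=[2N,4N)\cap\Z$ and $\Gamma_N=\{q^{-\nu-1/2}:\nu\in I\}$. We restrict \eqref{F:series} to $\Gamma_N^{n+1}$. For $m<2N$, the product in \eqref{F:series} differs from $1$ by at most $Cq^{m-2N}$ in $\pi(\Gamma_N)$, and $\sum_{m<2N}b_m=0$. For $m\ge4N$, it has norm at most $q^{4N-m}$. Since $b_m\to0$, the terms with $m\notin I$ contribute $o(1)$ as $N\to\infty$.

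By Lemma~\ref{L:upper}, the sum over $m\in I$ equals $G(\min_j\nu(\lambda_j))$ up to an error of norm at most $Cq^{-1/2}(\log N)^{n-\alpha}$. Here $G(\nu)=b_\nu$ for even $\nu\in I$, and $G(\nu)=0$ for odd $\nu\in I$. Restrict further to $\nu(\lambda_0)=2N+2x_0$ and $\nu(\lambda_j)=2N+2x_j+1$ for $j\ge1$, where $0\le x_0,\dots,x_n<N$. Then
$$
G\bigl(\min_j\nu(\lambda_j)\bigr)=b_{2N+2x_0}\prod_{j=1}^n\one[x_0\le x_j].
$$
By Lemma~\ref{L:lower}, this has multiplier norm at least $c_n(\log2N)^{-\alpha}\log^nN$. If $Cq^{-1/2}\le c_n/4$ and $N$ is large, it follows that
\begin{equation}\label{F:low}
\norm{f_\alpha^{[n]}}_{\fM(\Gamma_N)}\ge\tfrac12c_n(\log N)^{n-\alpha}-o(1).
\end{equation}
On the other hand, every $f\in\cD_n^\loc$ satisfies
$$
\lim_{\delta\to0}\norm{f^{[n]}-f^{(n)}(0)/n!}_{\fM([-\delta,\delta])}=0.
$$
Indeed, for $f\in C_c^\infty(\R)$ this norm is $O(\delta)$ by \eqref{F:HG}, and by \eqref{F:mollify} such functions are dense in $\cD_n^\loc$ for $\norm\cdot_{n,[-1,1]}$. Since $f_\alpha^{(n)}(0)=0$ and $\Gamma_N$ shrinks to $0$, \eqref{F:low} shows that $f_\alpha\notin\cD_n^\loc$ for $\alpha\le n$.

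\emph{The Besov class.} Fix a nonzero $\eta\in C_c^\infty(1,2)$ with $\eta\ge0$. Let $\beta_m(f)$ be the value at $0$ of the Fourier multiplier $\eta(q^{-m}\cdot)$ applied to $f^{(n)}$. If $f$ agrees near $0$ with a function in $B^n_{\infty,1}$ and $f^{(n)}$ is bounded, then $\sum_{m\ge0}|\beta_m(f)|<\infty$. This holds for Besov functions by the Littlewood--Paley definition of the class, and $\beta_m$ decays rapidly for a tempered distribution which vanishes near $0$. Since $n!\,r(x)^{n+1}=\int_0^\infty s^ne^{-s}e^{isx}\,ds$, we have
$$
\beta_m(f_\alpha)=i^n\sum_{m'}b_{m'}\kappa_{m'-m},\qquad\kappa_d=\int_0^\infty s^ne^{-s}\eta(q^ds)\,ds.
$$
Here $\kappa_0>0$ does not depend on $q$, and $0\le\kappa_d\le Cq^{-|d|}$. As $|b_m|$ is slowly varying,
$$
|b_m|^{-1}\sum_{m'\ne m}|b_{m'}|q^{-|m'-m|}\to\frac2{q-1}\qquad(m\to\infty).
$$
So, if $q$ is large, $|\beta_m(f_\alpha)|\ge\kappa_0|b_m|/2$ for all large $m$. Since $\sum|b_m|=\infty$, this proves (iii).
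\end{proof}

\begin{cor}
For every $n\ge1$ there is a function which satisfies the conclusion of \cite[Theorem 5.7]{ACDS} and is not even locally in $B^n_{\infty,1}$. For every $n\ge2$ there is $f\in C^n(\R)$ such that $f^{(n-1)}$ is Fr\'echet differentiable along every full ideal, while $t\mapsto f(B+tV)$ has no Taylor expansion of order $n$ in the uniform norm for some bounded self-adjoint $B$ and $V$.
\end{cor}
\begin{proof}
Take $f_\alpha$ with $\alpha>n$ and with $1<\alpha\le n$, respectively, and apply Theorems~\ref{T:main}, \ref{T:local} and~\ref{T:ex}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A.\,B.\,Aleksandrov, V.\,V.\,Peller, \emph{Operator Lipschitz functions}, Russian Math. Surveys \textbf{71} (2016), 605--702.

\bibitem{ABF} J.\,Arazy, T.\,J.\,Barton, Y.\,Friedman, \emph{Operator differentiable functions}, Integral Equations Operator Theory \textbf{13} (1990), 461--487.

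\bibitem{ACDS} N.\,A.\,Azamov, A.\,L.\,Carey, P.\,G.\,Dodds, F.\,A.\,Sukochev, \emph{Operator integrals, spectral shift and spectral flow}, Canad. J. Math. \textbf{61} (2009), 241--263.

\bibitem{Co} C.\,Coine, \emph{Complete boundedness of multiple operator integrals}, arXiv:1908.07879.

\bibitem{DK} Yu.\,L.\,Daletskii, S.\,G.\,Krein, \emph{Integration and differentiation of functions of Hermitian operators and applications to the theory of perturbations}, Trudy Sem. Funktsion. Anal., Voronezh. Gos. Univ. \textbf{1} (1956), 81--105 (Russian).

\bibitem{Dy} E.\,M.\,Dyn'kin, \emph{An operator calculus based on the Cauchy--Green formula}, J. Soviet Math. \textbf{4} (1975), 329--334.

\bibitem{Ha} U.\,Haagerup, \emph{The Grothendieck inequality for bilinear forms on $C^*$-algebras}, Adv. in Math. \textbf{56} (1985), 93--116.

\bibitem{Hi} F.\,Hiai, \emph{Matrix analysis: matrix monotone functions, matrix means, and majorization}, Interdiscip. Inform. Sci. \textbf{16} (2010), 139--248.

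\bibitem{JTT} K.\,Juschenko, I.\,G.\,Todorov, L.\,Turowska, \emph{Multidimensional operator multipliers}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4683--4720.

\bibitem{KW} V.\,Kaftal, G.\,Weiss, \emph{Majorization and arithmetic mean ideals}, Indiana Univ. Math. J. \textbf{60} (2011); arXiv:1201.4826.

\bibitem{KS} E.\,Kissin, V.\,S.\,Shulman, \emph{Classes of operator-smooth functions. II. Operator-differentiable functions}, Integral Equations Operator Theory \textbf{49} (2004), 165--210.

\bibitem{KP} S.\,Kwapie\'n, A.\,Pe\l czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.

\bibitem{LMS} C.\,Le Merdy, A.\,Skripka, \emph{Higher order differentiability of operator functions in Schatten norms}, J. Inst. Math. Jussieu \textbf{19} (2020); arXiv:1901.05586.

\bibitem{N1} E.\,A.\,Nikitopoulos, \emph{Higher derivatives of operator functions in ideals of von Neumann algebras}, J. Math. Anal. Appl. \textbf{519} (2023); arXiv:2107.03693.

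\bibitem{N2} E.\,A.\,Nikitopoulos, \emph{Noncommutative $C^k$ functions and Fr\'echet derivatives of operator functions}, Expo. Math. \textbf{41} (2023); arXiv:2011.03126.

\bibitem{N3} E.\,A.\,Nikitopoulos, \emph{Lexicographic functional calculus and its application to functional calculus calculus}, arXiv:2608.08404.

\bibitem{Ped} G.\,K.\,Pedersen, \emph{Operator differentiable functions}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 139--157.

\bibitem{Pel} V.\,V.\,Peller, \emph{Multiple operator integrals and higher operator derivatives}, J. Funct. Anal. \textbf{233} (2006), 515--544.

\bibitem{Pi} G.\,Pisier, \emph{Grothendieck's theorem for noncommutative $C^*$-algebras, with an appendix on Grothendieck's constants}, J. Funct. Anal. \textbf{29} (1978), 397--415.

\bibitem{Ru} G.\,I.\,Russu, \emph{Intermediate symmetrically normed ideals}, Funktsional. Anal. i Prilozhen. \textbf{3} (1969), no.~2, 94--95 (Russian).

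\bibitem{ST} A.\,Skripka, A.\,Tomskova, \emph{Multilinear operator integrals: theory and applications}, Lecture Notes in Math. \textbf{2250}, Springer, 2019.

\end{thebibliography}

\end{document}
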